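\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title[Lipschitz regularity of harmonic maps from Alexandrov spaces]
{A short proof of the Lipschitz regularity of harmonic maps from Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dm}{\,{\rm d}\mu}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ge, Jiang and Zhang that a continuous
harmonic map from a finite dimensional Alexandrov space to a compact Riemannian
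manifold is locally Lipschitz. The proof consists of one application of the
maximum principle and one induction, which uses the gradient estimate for
harmonic functions. The resulting Lipschitz bound is linear in the oscillation
and does not involve the energy or the volume.
\end{abstract}

\maketitle

\section{Introduction}

The variational theory of harmonic maps between singular spaces goes back to
Gromov--Schoen \cite{gs92}, Korevaar--Schoen \cite{ks93}, Jost \cite{jos97} and
Lin \cite{lin97}. This note concerns maps from an Alexandrov space to a smooth
manifold, for which Lin obtained the following partial regularity.

\begin{thm}[Lin \cite{lin97}]\label{thm:lin}
Let $M$ be an $n$-dimensional Alexandrov space with curvature $\gs k$, let
$\Omega\subset M$ be a bounded domain, and let $N$ be a compact smooth Riemannian
manifold. For every energy minimizing map $u:\Omega\to N$ there is a relatively
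closed set $\Sigma\subset\Omega$, of Hausdorff dimension at most $n-3$, such that
$u$ is locally H\"older continuous on $\Omega\setminus\Sigma$.
\end{thm}

\begin{conj}[Lin \cite{lin97}]\label{conj:lin}
Such a map is locally Lipschitz on $\Omega\setminus\Sigma$.
\end{conj}

Ge, Jiang and Zhang \cite[Theorem 1.3]{gjz} settled the conjecture by showing
that every continuous harmonic map, minimizing or not, is locally Lipschitz. Our
purpose is to give a simpler proof of their theorem, in the following form. We
embed $N$ isometrically in $\R^\ell$, write $A$ for the second fundamental form,
and fix a number $a>0$ with $a\gs\sup_N|A|$.

\begin{thm}\label{thm:main}
Let $\Omega$ and $N$ be as in Theorem \ref{thm:lin}. There is a constant
$\Lambda=\Lambda(n,k)\gs1$ with the following property. Suppose that
$u:\Omega\to N$ is a harmonic map, that $u$ is continuous on a ball
$B_{r_0}(x_0)\subset\Omega$ with $r_0\ls1$, and that
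\begin{equation}\label{eq:small}
\omega:=\sup_{x,y\in B_{r_0}(x_0)}d_N\big(u(x),u(y)\big)
<\epsilon:=\frac1{64\Lambda^2a}.
\end{equation}
Then
\begin{equation}\label{eq:main}
d_N\big(u(x),u(y)\big)\ls \frac{32\Lambda\,\omega}{r_0}\,|xy|
\qquad\text{for all }x,y\in B_{r_0/2}(x_0).
\end{equation}
In particular, every continuous harmonic map $\Omega\to N$ is locally Lipschitz.
\end{thm}

In \cite{gjz} the threshold $\epsilon$ is also allowed to depend on $\Omega$ and
$N$, and the Lipschitz constant on $\Omega$, $N$, the volume of the ball and the
energy of $u$. As there, Conjecture \ref{conj:lin} follows by applying the theorem
on small balls in $\Omega\setminus\Sigma$.

\begin{thm}[\cite{gjz}]\label{thm:cor}
The map $u$ in Theorem \ref{thm:lin} is locally Lipschitz on
$\Omega\setminus\Sigma$.
\end{thm}

\begin{rem}
For targets of nonpositive curvature in the metric sense, the Lipschitz
regularity of minimizers is due to Zhang--Zhu \cite{zz18} on Alexandrov spaces,
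and to Gigli \cite{gig23} and Mondino--Semola \cite{ms22} on $RCD$ spaces.
Gennaioli \cite{gen26} recently treated minimizers from $RCD$ spaces into small
balls of $CAT(\kappa)$ spaces, by means of H\"older continuity, higher
integrability, a Hopf--Lax regularization and Moser iteration. We use none of
these results.
\end{rem}

The proof in \cite{gjz} adapts an argument of Huang--Wang \cite{hw10}. It obtains
a Morrey decay of the energy from the Bochner inequality, and a gradient estimate
for Poisson equations with $L^1$ data from gradient bounds for the heat kernel.
These are joined by an estimate for Riesz potentials and applied to the functions
$d_N^2(Q,u)$, $Q\in N$.

We bypass all of these steps by never estimating $|\nabla u|$. If $u$ stays within
a small distance $m$ of a point on some ball, the maximum principle shows that $u$
is uniformly within $am^2$ of a harmonic function on that ball. So if $u$ obeys a
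Lipschitz bound down to the scale $\rho$, the error at that scale is of order
$\rho^2$, and it changes the slope of the approximating harmonic function by an
amount of order $\rho$. These changes are summable over dyadic scales, so the
Lipschitz bound reproduces itself. No preliminary H\"older estimate is needed.

Apart from basic Sobolev calculus, the only result we quote in the proof is the
gradient estimate for real-valued harmonic functions \cite{zz12}. This linear
estimate is also used in \cite{gjz}, and some form of it is unavoidable: for the
circle as target, Theorem \ref{thm:main} is a Lipschitz estimate for harmonic
functions.

The two devices that we combine are classical. Subharmonic functions of the form
$e\cdot u+a|u|^2$ appear in Caffarelli's proof \cite{caf82} of H\"older continuity
for systems of quadratic growth; see also Hildebrandt--Widman \cite{hw77}. Summing
the differences of harmonic approximations on shrinking balls is the perturbation
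method of Schauder theory, as in Caffarelli \cite{caf89} and X.-J. Wang
\cite{wan06}. On Euclidean domains, Chang--Wang--Yang \cite{cwy99} proved the
regularity of continuous harmonic maps by approximation with harmonic functions.
On $RCD$ spaces, Han--Wang \cite{hanw26} use dyadic harmonic replacements,
compared in energy, to give a Lipschitz criterion for maps into $CAT(0)$ spaces.
Our contribution is the observation that comparison in the supremum norm reduces
the theorem of \cite{gjz} to a single induction.

Sections \ref{sec:pre}--\ref{sec:maps} recall standard material: the maximum
principle, the linear gradient estimate and the Euler--Lagrange equation. The
proof of Theorem \ref{thm:main} is in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Alexandrov spaces and Sobolev spaces}
Throughout, $M$ is a complete $n$-dimensional Alexandrov space with curvature
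$\gs k$ and, as in \cite{gjz}, without boundary; see \cite{bgp92}. It is a
geodesic space whose closed balls are compact. We write $|xy|$ for the distance,
$B_r(x)$ for open balls, and $\mu$ for the $n$-dimensional Hausdorff measure,
which has full support.

For an open set $D\subset M$, let $Lip_0(D)$ denote the Lipschitz functions with
compact support in $D$, and let $W^{1,2}_0(D)$ be their closure in $W^{1,2}(D)$.
We use the following standard facts; see \cite{kms01,che99}.
\begin{itemize}
\item The tangent cone is $\R^n$ at almost every point. Sobolev functions have
gradients almost everywhere, and the product, chain and truncation rules hold. A
function in $W^{1,2}(D)$ with compact support lies in $W^{1,2}_0(D)$. By
truncation, the Lipschitz approximations of a nonnegative (or bounded) function in
$W^{1,2}_0(D)$ can be chosen nonnegative (or uniformly bounded).
\item A continuous Sobolev function with $|\nabla f|\ls L$ almost everywhere in
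$D$ is $L$-Lipschitz along every geodesic in $D$.
\item If $D$ is bounded and $\overline D\ne M$, the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\int_D f^2\dm\ls C_D\int_D|\nabla f|^2\dm,\qquad f\in W^{1,2}_0(D),
\end{equation}
holds with some finite $C_D$. Its value plays no role.
\end{itemize}

\subsection{The Laplacian and the maximum principle}
A function $w\in W^{1,2}_{\rm loc}(D)$ is \emph{subharmonic} if
$\int_D\ip{\nabla w}{\nabla\phi}\dm\ls0$ for all $0\ls\phi\in Lip_0(D)$, and
\emph{harmonic} if $w$ and $-w$ are both subharmonic. An $\R^\ell$-valued function
is harmonic if its components are.

Let $D$ be bounded, with $\overline D\neq M$. By \eqref{eq:poincare} and the Riesz
representation theorem, for each $u\in W^{1,2}(D,\R^\ell)$ there is a unique
harmonic $h$ with $u-h\in W^{1,2}_0(D,\R^\ell)$. We call it the \emph{harmonic
replacement} of $u$ on $D$. It is not required to take values in $N$.

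\begin{lem}[Maximum principle]\label{lem:max}
For such $D$, let $w\in W^{1,2}(D)$ be subharmonic, and suppose that $w\ls f$ for
some $f\in W^{1,2}_0(D)$. Then $w\ls0$ almost everywhere.
\end{lem}

\begin{proof}
Let $f_i\in Lip_0(D)$ converge to $f$ in $W^{1,2}(D)$. The functions
$(w-f+f_i)^+$ have compact support and converge to $w^+$, so
$w^+\in W^{1,2}_0(D)$. Testing with $w^+$ gives $\int_D|\nabla w^+|^2\dm\ls0$, and
$w^+=0$ by \eqref{eq:poincare}.
\end{proof}

\section{Gradient estimates for harmonic functions}

The Lipschitz continuity of harmonic functions on Alexandrov spaces goes back to
Petrunin \cite{pet03}. We quote the Cheng--Yau estimate of Zhang and Zhu, for
radii at most $1$; see also Hua--Xia \cite{hx14}.

\begin{thm}[Zhang--Zhu \cite{zz12}]\label{thm:yau}
Harmonic functions on open subsets of $M$ have locally Lipschitz representatives.
There is a constant $C_0=C_0(n,k)$ such that every positive harmonic function $h$
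on a ball $B_\rho(x)$ with $\rho\ls1$ satisfies $|\nabla h|\ls C_0h/\rho$ on
$B_{\rho/2}(x)$.
\end{thm}

We always use these representatives, and we set $\Lambda:=\max\{3C_0,4\}$.

\begin{lem}\label{lem:linear}
If $g:B_\rho(x)\to\R^\ell$ is harmonic, $\rho\ls1$ and $|g|\ls m$, then
\[
|g(y)-g(x)|\ls\Lambda m\,\frac{|xy|}{\rho}\qquad\text{for all }y\in B_\rho(x).
\]
\end{lem}

\begin{proof}
We may assume $m>0$. For a unit vector $e\in\R^\ell$, the harmonic function
$2m+e\cdot g$ takes values in $[m,3m]$, so $|\nabla(e\cdot g)|\ls3C_0m/\rho$ on
$B_{\rho/2}(x)$. If $|xy|<\rho/2$, integrate along a geodesic from $x$ to $y$ and
maximize over $e$. If $|xy|\gs\rho/2$, use $|g(y)-g(x)|\ls2m$.
\end{proof}

\section{Harmonic maps from Alexandrov spaces}\label{sec:maps}

Let $\Pi$ be the nearest point projection onto $N$ from a tubular neighborhood in
$\R^\ell$. For $\R^\ell$-valued maps we write
$\ip{\nabla u}{\nabla\Phi}=\sum_i\ip{\nabla u^i}{\nabla\Phi^i}$.

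\begin{defn}
A map $u\in W^{1,2}_{\rm loc}(\Omega,\R^\ell)$ with values in $N$ is a (weakly)
\emph{harmonic map} if it is a critical point of the energy on every
$\Omega'\subset\subset\Omega$, that is,
\[
\frac{\rm d}{{\rm d}t}\Big|_{t=0}\int_{\Omega'}|\nabla\Pi(u+t\Phi)|^2\dm=0
\qquad\text{for all }\Phi\in Lip_0(\Omega',\R^\ell).
\]
\end{defn}

Energy minimizers are harmonic maps. The Euler--Lagrange equation is obtained
exactly as on a smooth domain, and we need only the size of its right-hand side.

\begin{lem}\label{lem:EL}
If $u:\Omega\to N$ is a harmonic map, then
\begin{equation}\label{eq:EL}
\int_\Omega\ip{\nabla u}{\nabla\Phi}\dm\ls a\int_\Omega|\Phi|\,|\nabla u|^2\dm
\end{equation}
for every bounded $\Phi\in W^{1,2}(\Omega,\R^\ell)$ with compact support in
$\Omega$.
\end{lem}

\begin{proof}
At $q\in N$, the matrix $P(q):=D\Pi(q)$ is the orthogonal projection onto $T_qN$.
Differentiating $PY=Y$ for a tangent vector field $Y$ gives
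$(D_XP)Y=(D_XY)^\perp=A(X,Y)$ for $X\in T_qN$. Since $D_XP$ is symmetric,
\[
X\cdot D^2\Pi(q)(X,\xi)=X\cdot(D_XP)\xi=\xi\cdot A(X,X),\qquad\xi\in\R^\ell.
\]
At almost every point of $\Omega$, let $\partial_1,\dots,\partial_n$ be the
derivatives along an orthonormal basis of the tangent space. From $u=\Pi(u)$ we
get $\partial_\alpha u=P(u)\partial_\alpha u\in T_uN$. For Lipschitz $\Phi$ we
have
$\partial_\alpha\Pi(u+t\Phi)=D\Pi(u+t\Phi)(\partial_\alpha u+t\partial_\alpha\Phi)$,
and differentiation under the integral sign gives
\begin{align*}
0&=\int_\Omega\sum_\alpha\partial_\alpha u\cdot
\big(P(u)\partial_\alpha\Phi+D^2\Pi(u)(\partial_\alpha u,\Phi)\big)\dm\\
&=\int_\Omega\Big(\ip{\nabla u}{\nabla\Phi}
+\Phi\cdot\sum_\alpha A(\partial_\alpha u,\partial_\alpha u)\Big)\dm.
\end{align*}
This proves \eqref{eq:EL} for Lipschitz $\Phi$. A general $\Phi$ is the limit, in
$W^{1,2}$ and almost everywhere, of uniformly bounded Lipschitz maps supported in
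a fixed compact subset of $\Omega$, so dominated convergence applies.
\end{proof}

\section{From small oscillation to Lipschitz continuity}\label{sec:proof}

In this section $u:\Omega\to N\subset\R^\ell$ is a harmonic map, and
$B=B_r(x)\subset\subset\Omega$ is a ball on which $u$ is continuous, with $r\ls1$
and $\overline B\ne M$. Since \eqref{eq:EL} is unchanged when a constant is added
to $u$, we translate $N$ so that $u(x)=0$.

The first step shows that $u$ is harmonic up to a quadratic error.

\begin{lem}\label{lem:quad}
Suppose that $|u|\ls m$ on $B$, where $2am\ls1$. Then the harmonic replacement $h$
of $u$ on $B$ satisfies $|u-h|\ls am^2$ on $B$.
\end{lem}

\begin{proof}
Fix a unit vector $e\in\R^\ell$ and put
\[
w:=e\cdot(u-h)+a\big(|u|^2-m^2\big)\in W^{1,2}(B).
\]
Let $0\ls\phi\in Lip_0(B)$. The map $\Phi:=\phi\,(e+2au)$ satisfies
$|\Phi|\ls2\phi$. Since $h$ is harmonic, the product rule and \eqref{eq:EL} give
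\[
\int_B\ip{\nabla w}{\nabla\phi}\dm
=\int_B\ip{\nabla u}{\nabla\Phi}\dm-2a\int_B\phi\,|\nabla u|^2\dm\ls0.
\]
So $w$ is subharmonic. Also $w\ls e\cdot(u-h)\in W^{1,2}_0(B)$. By Lemma
\ref{lem:max} and continuity, $w\ls0$ everywhere in $B$. Hence
$e\cdot(u-h)\ls am^2$ for every unit vector $e$.
\end{proof}

The second step is the induction.

\begin{prop}\label{prop:induction}
Suppose that $|u|\ls\omega$ on $B$, where $64\Lambda^2a\omega\ls1$. Then
\begin{equation}\label{eq:point}
|u(y)-u(x)|\ls8\Lambda\omega\,\frac{|xy|}{r}\qquad\text{for all }y\in B.
\end{equation}
\end{prop}

\begin{proof}
Let $B_j:=B_{2^{-j}r}(x)$. We show by induction on $j\gs0$ that
\begin{equation}\label{eq:claim}
|u|\ls m_j:=4\Lambda\omega\,2^{-j}\quad\text{on }B_j.
\end{equation}
This gives \eqref{eq:point}, on choosing $j$ with
$2^{-j-1}r\ls|xy|<2^{-j}r$.

The case $j=0$ holds by assumption. Suppose that \eqref{eq:claim} holds for the
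indices $0,\dots,j$. Let $h_i$ be the harmonic replacement of $u$ on $B_i$, and
set $h_{-1}:=0$. As $2am_i\ls8\Lambda a\omega\ls1$, Lemma \ref{lem:quad} applies
on $B_i$ and gives
\begin{equation}\label{eq:error}
|u-h_i|\ls am_i^2\ls4^{-i-1}\omega\quad\text{on }B_i,\qquad0\ls i\ls j.
\end{equation}
Together with $|u-h_{-1}|\ls\omega$, this shows that the harmonic function
$h_i-h_{i-1}$ is bounded by $\frac54\,4^{-i}\omega$ on $B_i$ for $0\ls i\ls j$.
Apply Lemma \ref{lem:linear} to each of these differences on its own ball $B_i$,
and add. For $y\in B_{j+1}$ we obtain
\[
|h_j(y)-h_j(x)|
\ls\sum_{i=0}^j\Lambda\cdot\frac54\,4^{-i}\omega\cdot\frac{|xy|}{2^{-i}r}
\ls\frac52\Lambda\omega\,2^{-j-1}.
\]
Now use $u(x)=0$, and \eqref{eq:error} with $i=j$ at both $x$ and $y$:
\[
|u(y)|\ls\frac52\Lambda\omega\,2^{-j-1}+2\cdot4^{-j-1}\omega
\ls\Big(\frac52\Lambda+1\Big)\omega\,2^{-j-1}\ls m_{j+1}.
\]
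This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Euclidean distances between points of $N$ do not exceed $d_N$. Thus
$|u(x)-u(y)|\ls\omega$ for all $x,y\in B_{r_0}(x_0)$.

If $B_{r_0}(x_0)=M$, then $M$ is compact and we may take $\Phi=u-u(x_0)$ in
\eqref{eq:EL}. Since $a\omega<1$, this gives $\nabla u=0$, so $u$ is constant.

Otherwise, let $r:=r_0/4$. For each $z\in B_{3r_0/4}(x_0)$, the closure of
$B_r(z)$ is a compact subset of $B_{r_0}(x_0)\ne M$. By \eqref{eq:small},
Proposition \ref{prop:induction} applies to $u-u(z)$ on $B_r(z)$, and
\[
|u(z')-u(z)|\ls L\,|zz'|\quad\text{whenever }|zz'|<r,
\qquad L:=\frac{32\Lambda\omega}{r_0}.
\]
Let $x,y\in B_{r_0/2}(x_0)$. If $|xy|\ls r_0/2$, a shortest path $\gamma$ from $x$
to $y$ stays in $B_{3r_0/4}(x_0)$. Then $u\circ\gamma$ is a curve in $N$ of length
at most $L|xy|$, which gives \eqref{eq:main}. If $|xy|>r_0/2$, then
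$d_N(u(x),u(y))\ls\omega\ls L|xy|$.

Finally, if $u$ is continuous on $\Omega$, then \eqref{eq:small} holds on a
sufficiently small ball about each point, so $u$ is locally Lipschitz.
\end{proof}

\begin{rem}
Lemma \ref{lem:quad} and Proposition \ref{prop:induction} use the target only
through \eqref{eq:EL}. They therefore hold for every continuous weak solution
$u\in W^{1,2}_{\rm loc}(\Omega,\R^\ell)$ of a system $\Delta u=f$ with
$|f|\ls a|\nabla u|^2$.
\end{rem}

\end{document}
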